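\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\scl}{scl}

\begin{document}

\title[Hyperbolic 3-manifold groups without generalized torsion]{Non-bi-orderable hyperbolic 3-manifold groups without generalized torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K32; Secondary 57M05, 06F15, 20F60, 20F65}

\begin{abstract}
Motegi and Teragaito conjectured that a $3$--manifold group without generalized torsion is bi-orderable, and proved this for every geometry except the hyperbolic one. Cai and Clay later found a toroidal, non-geometric counterexample. We show that the conjecture fails for closed hyperbolic $3$--manifolds, for cusped hyperbolic $3$--manifolds, and for closed graph manifolds. Along the way we prove that if a closed hyperbolic manifold has injectivity radius at least $7/4$, then every non-trivial element of its fundamental group has stable commutator length at least $1/2$, and none is a generalized torsion element.
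\end{abstract}

\maketitle

\section{Introduction}

A \textit{bi-ordering} of a group is a strict total order preserved by both left and right multiplication, and a group with such an order is \textit{bi-orderable}. An element $g\ne1$ is a \textit{generalized torsion element} if a product of one or more conjugates of $g$ is trivial. A group with no such element is \textit{generalized torsion-free}. In a bi-ordered group all conjugates of $g$ have the same sign, so bi-orderable groups are generalized torsion-free. Motegi and Teragaito proposed that the two properties coincide in dimension three.

\begin{conjecture}[\cite{MT}]\label{conj}
A generalized torsion-free $3$--manifold group is bi-orderable.
\end{conjecture}

The main theorem of \cite{MT} establishes this for Seifert fibered manifolds and Sol manifolds, and so for seven of the eight geometries. Supporting examples among hyperbolic manifolds were given in \cite{MT,IMT2,Se}. Cai and Clay \cite{CC} then disproved the conjecture by gluing two figure-eight knot exteriors along their boundaries. Their manifold is neither geometric nor a graph manifold, and their proof depends on the splitting along the torus. They asked whether the conjecture holds when the group is not an amalgam over $\mathbb Z\oplus\mathbb Z$ \cite[Question 1.4]{CC}.

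In this paper we settle the remaining geometry, and also the case of graph manifolds.

\begin{theorem}\label{thm:main}
Each of the following classes contains infinitely many orientable manifolds whose fundamental groups are generalized torsion-free but not bi-orderable\textup{:}
\begin{enumerate}
\item closed hyperbolic rational homology $3$--spheres\textup{;}
\item closed hyperbolic $3$--manifolds with positive first Betti number\textup{;}
\item non-compact hyperbolic $3$--manifolds of finite volume\textup{;}
\item closed graph manifolds.
\end{enumerate}
In \textup{(2)}, \textup{(3)} and \textup{(4)} the first Betti number can be made arbitrarily large.
\end{theorem}

The groups in (1) and (2) contain no $\mathbb Z\oplus\mathbb Z$, so the question of Cai and Clay has a negative answer. The groups in (2)--(4) are left-orderable, so adding that hypothesis does not repair the conjecture. Together with \cite{MT}, we obtain the complete answer for geometric manifolds.

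\begin{corollary}
Let $X$ be one of Thurston's eight geometries. Conjecture~\ref{conj} holds for all closed $3$--manifolds modelled on $X$ if and only if $X\ne\mathbb H^3$.
\end{corollary}

The examples in (1) come from a geometric criterion that is valid in all dimensions. We write $\scl$ for stable commutator length.

\begin{theorem}\label{thm:inj}
Let $\gamma$ be a closed geodesic in a complete hyperbolic manifold $Y$, and let $g\in\pi_1(Y)$ represent it. If the injectivity radius of $Y$ is at least $7/4$ at every point of $\gamma$, then $\scl(g)\ge1/2$ and $g$ is not a generalized torsion element.
\end{theorem}

The bound $1/2$ is sharp, since a commutator has $\scl\le 1/2$. It is the bound of Duncan and Howie \cite{DH} for free groups. Calegari \cite{Ca} used pleated surfaces to show that the first accumulation point of $\scl$ in a closed hyperbolic manifold is at least $1/12$, but excluding generalized torsion by means of $\scl$ requires the full value $1/2$. Our proof combines pleated surfaces with a count modelled on Klyachko's car-crash lemma \cite{Kl}, which Frenkel and Klyachko \cite{FK} applied to commutators in small cancellation groups. The new ingredient is an area estimate for the thick part of the surface. A theorem of the same flavor, with the unique product property as its conclusion, is due to Bowditch \cite{Bo}.

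Section~\ref{sec:inj} proves Theorem~\ref{thm:inj} and Theorem~\ref{thm:main}(1). The other examples are obtained independently, from a $2$--complex made of pairs of pants which we study in Section~\ref{sec:book}. Theorem~\ref{thm:main}(4) is proved in Section~\ref{sec:graph}, and parts (2) and (3) in Section~\ref{sec:refl}. We do not decide Conjecture~\ref{conj} for groups of knots in $S^3$.

\section{Preliminaries}

If $g^N$ lies in the commutator subgroup for some $N\ge1$, then $\scl(g)$ is the infimum of $k/N$ over all expressions of positive powers $g^N$ as products of $k$ commutators. Otherwise $\scl(g)=\infty$. We have $\scl(g^m)=|m|\scl(g)$ for $m\ne0$.

The following facts are standard; see \cite{CR}. Free groups, orientable surface groups, and their direct products with $\mathbb Z$ are bi-orderable. A non-trivial finitely generated bi-orderable group surjects onto $\mathbb Z$. The integral group ring of a left-orderable group has no zero divisors. By \cite[Theorem 1.1]{BRW}, a compact orientable irreducible $3$--manifold with $b_1>0$ has left-orderable fundamental group. We also use the obvious fact that a homomorphism sends a generalized torsion element either to $1$ or to a generalized torsion element.

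A subgroup $C$ of a group $V$ is \textit{relatively torsion-free} if $gc_1gc_2\cdots gc_k\ne1$ whenever $k\ge1$, $g\in V-C$ and $c_1,\dots,c_k\in C$.

\begin{theorem}[{Chen--Heuer \cite[Theorem 1]{CH}}]\label{thm:CH}
Let $G$ be the fundamental group of a graph of groups in which every edge group is relatively torsion-free in the adjacent vertex groups. If $g\in G$ is not conjugate into a vertex group, then $\scl(g)\ge1/2$.
\end{theorem}

Generalized torsion elements have $\scl<1/2$ \cite{IMT1}. As in \cite{IMT1,CC}, we play the two bounds against each other.

\begin{lemma}\label{lem:elliptic}
Let $G$ be the fundamental group of a graph of groups with bi-orderable vertex groups. Suppose that each edge group is, in each adjacent vertex group, the centralizer of an element. Then every generalized torsion element of $G$ is conjugate into a vertex group.
\end{lemma}

\begin{proof}
Let $C$ be the centralizer of $z$ in a bi-ordered group $V$, and let $g\in V-C$. Reversing the order if necessary, we have $gzg^{-1}>z$. For $c\in C$, conjugation by $gc$ preserves the order and increases $z$. The same then holds for conjugation by $gc_1\cdots gc_k$, so this product is non-trivial. Hence Theorem~\ref{thm:CH} applies.
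\end{proof}

\section{Hyperbolic manifolds with large injectivity radius}\label{sec:inj}

This section is devoted to Theorem~\ref{thm:inj}. Write $Y=\mathbb H^d/G$, and let $A$ be the axis of $g$. Since $G$ is discrete and torsion-free, the stabilizer of $A$ is infinite cyclic, and distinct translates of $A$ have no common endpoint. It is enough to treat the case where $g$ generates this stabilizer. Its translation length $\ell$ is at least $7/2$.

Put $C=A/\langle g\rangle=\mathbb R/\ell\mathbb Z$, and regard $\gamma$ as a map $C\to Y$. Each translate $aA$ has a well-defined projection to $C$, sending $ay$ to the class of $y$. We call it the \textit{phase}. Points of the same phase on distinct translates differ by a non-trivial element of $G$. Thus the hypothesis gives:
\begin{equation}\label{eq:sep}
\text{points of equal phase on distinct translates of $A$ are at distance $\ge 7/2$.}
\end{equation}

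A \textit{surface over $\gamma$} is a compact oriented surface $S$ with maps $f\colon S\to Y$ and $u\colon\partial S\to C$ such that $f|_{\partial S}=\gamma\circ u$. Let $\deg u$ be the sum of the degrees of $u$ on the components of $\partial S$. These degrees may have either sign. We will prove the following.

\begin{proposition}\label{prop:deg}
Every connected surface over $\gamma$ satisfies $\deg u\le\max\{0,-\chi(S)\}$.
\end{proposition}

\subsection{Pleated surfaces}

Let $S$ be a connected surface over $\gamma$ with $\chi(S)<0$ and $\partial S\ne\varnothing$. Lift $f$ to a map $\tilde f\colon\tilde S\to\mathbb H^d$ of universal covers, equivariant under $\rho=f_*$. On a component $\beta$ of $\partial\tilde S$, the factorization $f=\gamma\circ u$ determines a translate $A(\beta)=aA$ which contains $\tilde f(\beta)$ and on which the phase of $\tilde f$ is $u$. If $u$ has degree $k$ on the image of $\beta$, then $\rho$ sends the positive generator of the stabilizer of $\beta$ to $ag^ka^{-1}$.

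By an \textit{essential arc} we mean a properly embedded arc in $S$ whose lifts join distinct components of $\partial\tilde S$. We say that $S$ is \textit{reduced} if $u$ has non-zero degree on every boundary component, and $A(\beta)\ne A(\beta')$ whenever $\beta$ and $\beta'$ are joined by a lift of an essential arc.

The next lemma is Thurston's spinning construction, used as in \cite{Ca}.

\begin{lemma}\label{lem:pleat}
If $S$ is reduced, then there are a hyperbolic metric on $S$ with geodesic boundary and a $\rho$--equivariant $1$--Lipschitz map $F\colon\tilde S\to\mathbb H^d$ which maps each component $\beta$ of $\partial\tilde S$ isometrically onto $A(\beta)$.
\end{lemma}

\begin{proof}
Take a topological ideal triangulation of the interior of $S$. The ideal vertices of its lift correspond to the components $\beta$ of $\partial\tilde S$. Let $\xi(\beta)$ be the forward endpoint of $A(\beta)$. The edges correspond to essential arcs, so the three vertices of a triangle have distinct images under $\xi$. Map each triangle homeomorphically onto the geodesic ideal triangle spanned by these images, equivariantly and compatibly along edges. Pulling back the metric gives a hyperbolic metric on the interior of $S$, for which the resulting map $F$ is $1$--Lipschitz.

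Suppose that $\beta$ lies over a boundary component of degree $k$. The element $ag^ka^{-1}$ shifts the horospheres centered at $\xi(\beta)$ by $|k|\ell\ne0$. Therefore the metric completion adds a closed geodesic of length $|k|\ell$ at the corresponding end \cite[Section 3.4]{Th2}. We identify the completion with $S$ and extend $F$ by continuity.

For $p\in\beta$, the element $ag^ka^{-1}$ moves $F(p)$ by at most $|k|\ell$, which is its translation length. Hence $F(p)\in A(\beta)$. The map $F\colon\beta\to A(\beta)$ is $1$--Lipschitz and intertwines two translations of equal length, so it is an isometry.
\end{proof}

\subsection{An inequality for hyperbolic surfaces}

\begin{lemma}\label{lem:surface}
Let $S$ be a compact connected oriented hyperbolic surface with non-empty geodesic boundary. Let $\ell\ge7/2$, and let $\theta\colon\partial S\to\mathbb R/\ell\mathbb Z$ be a local isometry. Suppose that whenever components $\beta,\beta'$ of $\partial\tilde S$ are joined by a lift of an essential arc, any points $p\in\beta$ and $q\in\beta'$ with the same value of $\theta$ are at distance at least $7/2$. Then $\deg\theta\le-\chi(S)$.
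\end{lemma}

\begin{proof}
Let $\delta(x)$ be the distance from $x$ to $\partial S$. The endpoint of a shortest path from $x$ to $\partial S$ is called a \textit{foot} of $x$. Let $\Gamma$ be the set of points with at least two shortest paths. We use the standard description of this cut locus \cite{BE}. It is a finite graph with geodesic edges and vertices of valence at least three, and the shortest paths foliate $S-\Gamma$ as a collar of $\partial S$. An interior point of an edge has one shortest path on each side, and these two paths form an essential arc. On each edge, $\delta$ is convex and has at most one critical point.

Since $\sqrt5\cosh(\pi/4)<2.962<\cosh(7/4)$, we can choose $r$ with
\begin{equation}\label{eq:r}
\sinh r\ge2,\qquad \cosh r\,\cosh(\pi/4)<\cosh(7/4),
\end{equation}
so that $r$ is neither the value of $\delta$ at a vertex nor a critical value of $\delta$ on an edge. Put
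\[
T=\{\delta\ge r\},\qquad \Gamma_0=\Gamma\cap\{\delta\le r\}.
\]
Then $T$ is a possibly empty compact surface. Its boundary consists of curves equidistant from $\partial S$, with corners at the points of $T\cap\Gamma_0$. Each corner is a vertex of valence one of the graph $\Gamma_0$.

A \textit{node} is a component of $T$, or a vertex of $\Gamma$ at which $\delta<r$. Both ends of every edge of $\Gamma_0$ lie on nodes. Pushing away from $\partial S$ along shortest paths gives a deformation retraction of $S$ onto $T\cup\Gamma_0$. So, if $\Gamma_0$ has $E$ edges,
\begin{equation}\label{eq:chi}
\chi(S)=\sum_{v\ \mathrm{node}}\chi(v)-E.
\end{equation}

\begin{claim}\label{cl:gap}
Let $x$ lie on an edge of $\Gamma_0$, and let $p,q$ be its feet on the two sides of that edge. Then $\theta(p)$ and $\theta(q)$ are at distance at least $\pi/2$ in $\mathbb R/\ell\mathbb Z$.
\end{claim}

\begin{proof}
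Lift $x$ and the two shortest paths to $\tilde S$, so that $p\in\beta$ and $q\in\beta'$. If the claim fails, we can move $p$ and $q$ along $\beta$ and $\beta'$, each by less than $\pi/4$, to points $p'$ and $q'$ with the same value of $\theta$. The triangle $xpp'$ has a right angle at $p$, so \eqref{eq:r} gives
\[
\cosh d(x,p')=\cosh\delta(x)\,\cosh d(p,p')<\cosh(7/4).
\]
Similarly $d(x,q')<7/4$. Thus $d(p',q')<7/2$, contrary to the hypothesis.
\end{proof}

Under the retraction, two arcs of $\partial S$ lie over each edge $e$ of $\Gamma_0$. Let $I(e)$ be the integral of $d\theta$ over these two arcs, with the boundary orientation. Now direct $e$. One of the arcs runs in the direction of $e$ and the other runs against it. For $x\in e$, let $p(x)$ be the foot on the first arc and $q(x)$ the foot on the second. By Claim~\ref{cl:gap}, there is a continuous function $J\colon e\to[\pi/2,\ell-\pi/2]$ with
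\[
J(x)\equiv\theta(q(x))-\theta(p(x))\pmod\ell.
\]
Write $p_e$, $q_e$ and $j(e)$ for the values of $p$, $q$ and $J$ at the terminal point of $e$. As $x$ traverses $e$, the function $J$ changes by $-I(e)$. Passing to the reversed edge $\bar e$ replaces $J$ by $\ell-J$. Hence
\begin{equation}\label{eq:edge}
j(e)+j(\bar e)=\ell-I(e).
\end{equation}

For a node $v$, let $I(v)$ be the integral of $d\theta$ over the part of $\partial S$ lying over $v$. This part consists of circles and arcs; when $v$ is a vertex, the arcs are single points. Each arc runs from some $p_e$ to some $q_{e'}$, where $e$ and $e'$ are directed edges ending at $v$, and each such $p_e$ and $q_{e'}$ occurs exactly once. Therefore
\[
m(v)=\frac1\ell\Bigl(I(v)-\sum_{e\text{ ends at }v}j(e)\Bigr)
\]
is an integer. The numbers $I(v)$ and $I(e)$, over all nodes and undirected edges, add up to $\ell\deg\theta$. So \eqref{eq:edge} yields
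\begin{equation}\label{eq:sum}
\deg\theta=\sum_v m(v)+E.
\end{equation}

\begin{claim}\label{cl:node}
$m(v)\le-\chi(v)$ for every node $v$.
\end{claim}

\begin{proof}
If $v$ is a vertex, then $I(v)=0$ and each $j(e)$ is positive. Hence $m(v)\le-1$.

Let $v$ be a component of $T$ with $k\ge0$ corners, and let $L$ be the length of the part of $\partial S$ lying over $v$. The boundary of $v$ has length $L\cosh r$. Its geodesic curvature, seen from $v$, is $-\tanh r$ away from the corners, and each exterior angle is less than $\pi$. The Gauss--Bonnet formula and \eqref{eq:r} give
\[
2L\le L\sinh r\le k\pi-2\pi\chi(v)-\operatorname{Area}(v)<k\pi-2\pi\chi(v).
\]
Exactly $k$ directed edges end at $v$, each with $j(e)\ge\pi/2$, and $I(v)\le L$. Thus
\[
\ell\, m(v)\le L-k\pi/2<-\pi\chi(v).
\]
If $\chi(v)=1$, then the integer $m(v)$ is negative, so it is at most $-1$. Otherwise $\chi(v)\le0$, and the claim follows from $\ell>\pi$.
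\end{proof}

The lemma follows from \eqref{eq:chi}, \eqref{eq:sum} and Claim~\ref{cl:node}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:inj} and Theorem~\ref{thm:main}(1)}

\begin{proof}[Proof of Proposition~\ref{prop:deg}]
If $S$ is closed, there is nothing to prove. If $S$ is a disk, then $\deg u=0$, because $g$ has infinite order. If $S$ is an annulus with boundary degrees $k$ and $k'$, then $g^k$ is conjugate to $g^{-k'}$. Either both degrees vanish, or the conjugating element preserves $A$ and so commutes with $g$. In both cases $k+k'=0$. We now assume that $\chi(S)<0$ and $\partial S\ne\varnothing$, and use induction on $-\chi(S)$.

\medskip
\textbf{Case 1.} $S$ is not reduced.

If some boundary component has degree zero, we cap it with a disk and apply the inductive hypothesis. Otherwise, an essential arc $\alpha$ has a lift joining $\beta$ and $\beta'$ with $A(\beta)=A(\beta')$. After a homotopy of $f$ fixed on $\partial S$, this lift is mapped into $A(\beta)$. The phase then extends $u$ over $\alpha$, with $f=\gamma\circ u$ there. Cutting along $\alpha$ produces a surface over $\gamma$ of the same total degree, since the contributions of the two copies of $\alpha$ cancel. It has no disk component, and its Euler characteristic is $\chi(S)+1$. The inductive hypothesis, applied to each component, gives $\deg u\le-\chi(S)-1$.

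\medskip
\textbf{Case 2.} $S$ is reduced.

Take the metric and the map $F$ of Lemma~\ref{lem:pleat}. The phase of $F$ on $\partial\tilde S$ descends to a local isometry $\theta\colon\partial S\to C$, and $\deg\theta=\deg u$ by equivariance. Since $S$ is reduced and $F$ is $1$--Lipschitz, \eqref{eq:sep} implies the hypothesis of Lemma~\ref{lem:surface}. Hence $\deg u\le-\chi(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
A trivial product of $m\ge1$ conjugates of $g$ gives an $m$--holed sphere over $\gamma$ of degree $m$. Proposition~\ref{prop:deg} would then say $m\le\max\{0,m-2\}$, which is false. An expression of $g^N$, $N\ge1$, as a product of $k$ commutators gives a one-holed surface of genus $k$ over $\gamma$ of degree $N$. Thus $N\le2k-1$, and $\scl(g)\ge1/2$.
\end{proof}

\begin{theorem}[Calegari--Dunfield \cite{CD}, Boston--Ellenberg \cite{BoE}]\label{thm:CD}
There are closed hyperbolic rational homology $3$--spheres with arbitrarily large injectivity radius.
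\end{theorem}

The manifolds were constructed in \cite{CD}, and their homology was determined unconditionally in \cite{BoE}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Theorem~\ref{thm:CD} provides infinitely many hyperbolic rational homology spheres $M$ with injectivity radius at least $7/4$. Every non-trivial element of $\pi_1(M)$ is represented by a closed geodesic, so $\pi_1(M)$ is generalized torsion-free by Theorem~\ref{thm:inj}. It does not surject onto $\mathbb Z$, so it is not bi-orderable.
\end{proof}

\section{Books of pairs of pants}\label{sec:book}

Fix $n\ge4$ and signs $\varepsilon_j,\eta_j=\pm1$ for $1\le j\le n$, so that all four pairs $(\pm1,\pm1)$ occur among the $(\varepsilon_j,\eta_j)$. Take three oriented circles $a,b,c$, the \textit{bindings}, and oriented pairs of pants $P_1,\dots,P_n$, the \textit{pages}. Let $Z$ be the complex obtained by identifying the three oriented boundary curves of $P_j$ with $a$, $b^{\varepsilon_j}$ and $c^{\eta_j}$. Its fundamental group $H$ splits as a graph of groups over the complete bipartite graph $K_{3,n}$. In particular $b_1(H)\ge2n-2$, and the pages and bindings are $\pi_1$--injective.

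\begin{proposition}\label{prop:book}
The group $H$ is generalized torsion-free and not bi-orderable.
\end{proposition}

\begin{proof}
Suppose that $H$ has a bi-ordering. We may assume $a>1$. For some $j$ we have $b^{\varepsilon_j}>1$ and $c^{\eta_j}>1$. The page $P_j$ shows that a product of conjugates of $a$, $b^{\varepsilon_j}$ and $c^{\eta_j}$ is trivial, a contradiction.

Next suppose that $g$ is a generalized torsion element. A boundary subgroup of a page is its own centralizer in the free group of that page. By Lemma~\ref{lem:elliptic}, after conjugating and renumbering, we may assume $g\in\pi_1(P_1)$. We follow the boundary curves that can be produced from $g$, in the spirit of the normal subsemigroups of \cite{CC}.

Let $\mathcal C$ be the union of $3n$ disjoint curves in the pages, one parallel to each boundary curve. It cuts $Z$ into \textit{vertex spaces}, namely slightly smaller pages and neighborhoods of the bindings. There is a map $f\colon S\to Z$ of a compact connected oriented planar surface with $\partial S\ne\varnothing$, which sends every boundary component to a loop representing $g$ in the interior of the smaller copy of $P_1$. Choose such a pair $(S,f)$, transverse to $\mathcal C$, for which $f^{-1}(\mathcal C)$ has the fewest components. There is at least one component, because free groups are generalized torsion-free. No component is mapped to $\mathcal C$ with degree zero. Otherwise we could cut along it, keep a side meeting $\partial S$, and cap off with a disk, which would reduce the number of components.

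The curves $f^{-1}(\mathcal C)$ cut $S$ into pieces, which are the vertices of a tree. Choose a piece $R_0$ meeting $\partial S$ as the root. For a piece $R\ne R_0$, let $\sigma_R$ be the boundary curve of $R$ facing the root, oriented oppositely to $\partial R$. It is homologous in $R$ to the sum of the other boundary curves of $R$. There is at least one other boundary curve, since $f(\sigma_R)$ is not null-homotopic. Each of them is a component of $\partial S$ or is $\sigma_{R'}$ for a child $R'$ of $R$.

A piece $R\ne R_0$ without children shows that, in $H_1(P_1;\mathbb Q)$, the class $[g]$ is a positive multiple of $[x]$ for some $x\in\{a^{\pm1},b^{\pm1},c^{\pm1}\}$. This $x$ is unique, because the three boundary classes of a page are pairwise linearly independent.

We show by induction, moving toward the root, that every $f(\sigma_R)$ is a positive power of $x$. In the rational homology of the vertex space containing $f(R)$, the other boundary curves of $R$ represent positive multiples of $[x]$. So the same is true of $\sigma_R$. Since $f(\sigma_R)$ is a power of a curve of $\mathcal C$, pairwise independence shows that it is a positive power of $x$.

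Consequently all boundary curves of $R_0$ represent positive multiples of $[x]\ne0$ in $H_1(P_1;\mathbb Q)$. Their sum is zero, which is impossible.
\end{proof}

\section{Graph manifolds}\label{sec:graph}

The following theorem gives Theorem~\ref{thm:main}(4).

\begin{theorem}
For each $n\ge4$ there is a closed orientable graph manifold $M$ with $b_1(M)\ge2n-2$ such that $\pi_1(M)$ is generalized torsion-free and not bi-orderable.
\end{theorem}

\begin{proof}
For $x\in\{a,b,c\}$, let $F_x$ be an oriented surface of genus $n$ with boundary curves $\partial_1F_x,\dots,\partial_nF_x$. Put $N_x=F_x\times S^1$ and $N_j=P_j\times S^1$. Let $\partial_xP_j$ be the boundary curve of $P_j$ attached to $x$, and let $\epsilon=\pm1$ be the degree of this attachment. Identifying all oriented circles with $\mathbb R/\mathbb Z$, glue
\[
\partial_xP_j\times S^1\longrightarrow\partial_jF_x\times S^1,\qquad (s,t)\longmapsto(\epsilon t,\epsilon s).
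\]
These maps reverse orientation, so the result is a closed orientable graph manifold $M$. Its underlying graph is $K_{3,n}$, whence $b_1(M)\ge2n-2$.

Denote the fiber of $N_x$ by $x$. The boundary curves of $P_j\times\{0\}$ are then $a$, $b^{\varepsilon_j}$ and $c^{\eta_j}$. So the first paragraph of the proof of Proposition~\ref{prop:book} shows that $\pi_1(M)$ is not bi-orderable.

To exclude generalized torsion we use four maps. The projections $N_j\to P_j$ and $N_x\to S^1=x$ fit together to give $\psi\colon M\to Z$. For $x\in\{a,b,c\}$, let $\hat F_x$ be the closed surface obtained by attaching a one-holed torus to each boundary curve of $F_x$. Define $\varphi_x\colon M\to\hat F_x$ as follows. On $N_x$ it is the projection to $F_x$. On $N_j$ it is the projection to $S^1$, identified with $\partial_jF_x$ by the gluing. On $N_y$, for $y\ne x$, it is the projection to $F_y$ followed by a map $F_y\to\hat F_x$. The latter map is already prescribed on each $\partial_jF_y$, as a homeomorphism onto $\partial_jF_x$. It extends over $F_y$, because $F_y$ has genus $n$ and each $\partial_jF_x$ bounds a one-holed torus in $\hat F_x$.

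Every edge group of $\pi_1(M)$ is the centralizer of a boundary curve of the base surface, in both adjacent vertex groups. By Lemma~\ref{lem:elliptic}, it suffices to consider a non-trivial element $g=(w,z)$ of $\pi_1(P_j)\times\mathbb Z$ or of $\pi_1(F_x)\times\mathbb Z$. In the first case, $g$ survives under $\psi_*$ if $w\ne1$, and under $(\varphi_a)_*$ if $w=1$. In the second case, it survives under $(\varphi_x)_*$ if $w\ne1$, and under $\psi_*$ if $w=1$. The groups $H$ and $\pi_1(\hat F_x)$ are generalized torsion-free, so $g$ is not a generalized torsion element.
\end{proof}

\section{Hyperbolic manifolds with positive first Betti number}\label{sec:refl}

We finish by proving parts (2) and (3) of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:refl}
For each $n\ge4$ there are a closed and a non-compact orientable hyperbolic $3$--manifold of finite volume whose fundamental groups are generalized torsion-free and contain $H$ as a retract.
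\end{theorem}

This suffices, since such groups are not bi-orderable and have $b_1\ge2n-2$. The manifolds are obtained by applying Davis's reflection group trick \cite[Chapter 11]{Da} to a thickening of $Z$.

\subsection{Construction of the manifolds}

Let $\Delta$ be a regular right-angled hexagon in a plane $\Pi\subset\mathbb H^3$. The hyperbolic cosines of its side length, inradius and circumradius are $2$, $\sqrt2$ and $\sqrt3$. Draw a disk of radius $s$ about each vertex and a disk of radius $s'$ about the center, where
\[
\text{(i)}\quad(\cosh^2s,\cosh^2s')=(2,\tfrac32)\qquad\text{or}\qquad\text{(ii)}\quad(\cosh^2s,\cosh^2s')=(\tfrac32,2).
\]
Two circles are orthogonal when the hyperbolic cosine of the distance between their centers is the product of the hyperbolic cosines of their radii. So in both cases the central circle is orthogonal to the six others. Non-consecutive vertex circles are disjoint, and each vertex circle meets only the two side lines through its center. In case (i), consecutive vertex circles are orthogonal, the central circle misses the sides, and the open disks cover $\Delta$. In case (ii), consecutive vertex circles are tangent, the central circle is inscribed in $\Delta$, and the open disks cover all of $\Delta$ except the midpoints of its sides.

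The normal rays on one side of $\Pi$ identify $\Pi$ conformally with a hemisphere at infinity. Thus each of the seven disks determines an open half-space. Remove these half-spaces from the union of the normal rays starting in $\Delta$. What remains is a right-angled polyhedron $Q$ with all the symmetries of $\Delta$. It has the base $\Delta$, six \textit{lateral} faces, six \textit{vertex} faces and one \textit{top} face. In case (i) it is a compact L\"obell polyhedron. In case (ii) it has finite volume and six ideal vertices.

Realize each page of $Z$ as the double of $\Delta$ along three alternate sides, and attach the pages by isometries so that each binding consists of two edges and two vertices. Every edge of $Z$ then has distinct endpoints. Thicken each page by placing a copy of $Q$ on both sides of both hexagons, and gluing adjacent lateral faces over the three interior edges. Orient the thickened pages. Over each binding, a thickened page has two congruent annuli made of lateral faces, and the orientations distinguish a positive one from a negative one. Glue the positive annulus of the $j$th page to the negative annulus of the $(j+1)$st page, with indices modulo $n$, by the isometry fixing the binding.

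The result is an oriented $3$--manifold $B$ which deformation retracts to $Z$. It is hyperbolic except along the bindings, where the cone angle is $n\pi$. Its boundary is divided into convex polygons meeting at right angles, which we call the \textit{faces} of $B$. Each is a top face, or a union of four vertex faces lying over one vertex of $Z$. No face is adjacent to itself, because every edge of $Z$ has distinct endpoints.

Let $V$ be the $\mathbb Z/2$--vector space with a basis vector $e_f$ for each face $f$ of $B$, and put
\[
M=(B\times V)/\!\sim,\qquad (y,e)\sim(y,e+e_f)\ \text{ for }y\in f.
\]
This is a connected manifold, oriented by the parity of $e$. It is closed in case (i), and has torus cusps in case (ii). Since it retracts to $B$, we have $b_1(M)>0$.

\begin{lemma}\label{lem:hyp}
$M$ has a complete hyperbolic metric of finite volume.
\end{lemma}

\begin{proof}
By construction $M$ is a complete hyperbolic cone manifold of finite volume. It is singular along finitely many disjoint closed geodesics, with cone angle $n\pi>2\pi$. As in Gromov and Thurston \cite{GT}, the metric can be changed near these geodesics to a smooth metric of pinched negative curvature. Hence $M$ is the interior of a compact irreducible atoroidal manifold which is not Seifert fibered and whose boundary is a possibly empty union of tori. This manifold is Haken since $b_1(M)>0$, so Thurston's hyperbolization theorem \cite{Th1} applies.
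\end{proof}

\subsection{The fundamental group}

Let $\mathcal F$ be the set of faces of the universal cover $\tilde B$. The group $H=\pi_1(B)$ acts freely on $\mathcal F$, because the faces of $B$ are simply connected. Adjacent faces lie in different orbits. Define
\begin{align*}
W&=\langle s_f\ (f\in\mathcal F)\mid s_f^2=1,\ s_fs_{f'}=s_{f'}s_f\text{ for adjacent }f,f'\rangle,\\
\mathcal A&=\langle x_f\ (f\in\mathcal F)\mid x_fx_{f'}=x_{f'}x_f\text{ for adjacent }f,f'\rangle.
\end{align*}
The group $H$ acts on both by permuting the generators. For $f\in\mathcal F$, let $e_f\in V$ be the basis vector of its image in $B$. Let $K$ be the kernel of the homomorphism $W\to V$, $s_f\mapsto e_f$.

The space $(\tilde B\times W)/\!\sim$, where $(y,w)\sim(y,ws_f)$ for $y\in f$, is simply connected \cite[Sections 9.1 and 11.1]{Da}. The group $W\rtimes H$ acts on it. Each point stabilizer is conjugate to a subgroup generated by pairwise adjacent faces, and so injects into $V$. Therefore $K\rtimes H$ acts freely. The quotient is $M$, and thus
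\[
\pi_1(M)=K\rtimes H.
\]

The next lemma is a variant of an embedding of Davis and Januszkiewicz \cite{DJ}.

\begin{lemma}\label{lem:embed}
$\pi_1(M)$ embeds in $\mathcal A\rtimes H$.
\end{lemma}

\begin{proof}
Let $V$ act on $\mathcal A$ so that $e_f$ inverts the generators indexed by the orbit $Hf$ and fixes the others. This action commutes with that of $H$. The element $x_fe_f\in\mathcal A\rtimes V$ is an involution. If $f$ and $f'$ are adjacent, then they lie in different orbits, so $x_fe_f$ commutes with $x_{f'}e_{f'}$. Hence $s_f\mapsto x_fe_f$ defines an $H$--equivariant homomorphism $W\to\mathcal A\rtimes V$. It is injective, because sending $x_f$ to $s_f$ and $V$ to $1$ gives a left inverse. It maps $K$ into $\mathcal A$.
\end{proof}

We now use the Magnus expansion, by which Duchamp and Thibon \cite{DT} ordered right-angled Artin groups.

\begin{lemma}\label{lem:magnus}
$\mathcal A\rtimes H$ is generalized torsion-free.
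\end{lemma}

\begin{proof}
By Proposition~\ref{prop:book}, a generalized torsion element $g$ would have to lie in $\mathcal A$. For $k\ge0$, let $R_k$ be the free abelian group on the monomials of degree $k$ in variables $X_f$ $(f\in\mathcal F)$, where $X_f$ and $X_{f'}$ commute when $f$ and $f'$ are adjacent. The map $x_f\mapsto1+X_f$ defines an $H$--equivariant homomorphism from $\mathcal A$ to the units of the power series ring $\prod_kR_k$. It is injective \cite{DK}; each element involves only finitely many generators, so the finitely generated case suffices.

Write the image of $g$ as $1+w+\cdots$, where $0\ne w\in R_k$, $k\ge1$, and the dots denote terms of higher degree. Conjugation by $\mathcal A$ does not change $w$. So a product of $m\ge1$ conjugates of $g$ in $\mathcal A\rtimes H$ has image
\[
1+(h_1+\dots+h_m)w+\cdots
\]
for some $h_1,\dots,h_m\in H$.

The stabilizer in $H$ of a monomial of degree $k$ preserves a non-empty finite subset of $\mathcal F$. It is finite, since $H$ acts freely on $\mathcal F$, and therefore trivial. Thus $R_k$ is a free $\mathbb ZH$--module. The group $H$ is left-orderable, as a subgroup of $\pi_1(M)$ with $M$ irreducible and $b_1(M)>0$. Hence $\mathbb ZH$ has no zero divisors. Since $h_1+\dots+h_m\ne0$, we conclude that $(h_1+\dots+h_m)w\ne0$. So the product of conjugates is non-trivial.
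\end{proof}

Theorem~\ref{thm:refl} follows from Lemmas~\ref{lem:hyp}, \ref{lem:embed} and \ref{lem:magnus}, applied in cases (i) and (ii). This completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{BoE} N. Boston and J. S. Ellenberg, \textit{Pro-$p$ groups and towers of rational homology spheres}, Geom. Topol. \textbf{10} (2006), 331--334.

\bibitem{Bo} B. H. Bowditch, \textit{A variation on the unique product property}, J. London Math. Soc. (2) \textbf{62} (2000), 813--826.

\bibitem{BE} B. H. Bowditch and D. B. A. Epstein, \textit{Natural triangulations associated to a surface}, Topology \textbf{27} (1988), 91--117.

\bibitem{BRW} S. Boyer, D. Rolfsen and B. Wiest, \textit{Orderable $3$-manifold groups}, Ann. Inst. Fourier \textbf{55} (2005), 243--288.

\bibitem{CC} T. W. Cai and A. Clay, \textit{Generalized torsion in amalgams}, arXiv:2504.08084.

\bibitem{Ca} D. Calegari, \textit{Length and stable length}, Geom. Funct. Anal. \textbf{18} (2008), 50--76.

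\bibitem{CD} F. Calegari and N. M. Dunfield, \textit{Automorphic forms and rational homology $3$-spheres}, Geom. Topol. \textbf{10} (2006), 295--329.

\bibitem{CH} L. Chen and N. Heuer, \textit{Spectral gap of scl in graphs of groups and $3$-manifolds}, arXiv:1910.14146.

\bibitem{CR} A. Clay and D. Rolfsen, \textit{Ordered groups and topology}, Grad. Stud. Math. 176, Amer. Math. Soc., 2016.

\bibitem{Da} M. W. Davis, \textit{The geometry and topology of Coxeter groups}, Princeton Univ. Press, 2008.

\bibitem{DJ} M. W. Davis and T. Januszkiewicz, \textit{Right-angled Artin groups are commensurable with right-angled Coxeter groups}, J. Pure Appl. Algebra \textbf{153} (2000), 229--235.

\bibitem{DK} G. Duchamp and D. Krob, \textit{The lower central series of the free partially commutative group}, Semigroup Forum \textbf{45} (1992), 385--394.

\bibitem{DT} G. Duchamp and J.-Y. Thibon, \textit{Simple orderings for free partially commutative groups}, Internat. J. Algebra Comput. \textbf{2} (1992), 351--355.

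\bibitem{DH} A. J. Duncan and J. Howie, \textit{The genus problem for one-relator products of locally indicable groups}, Math. Z. \textbf{208} (1991), 225--237.

\bibitem{FK} E. V. Frenkel and A. A. Klyachko, \textit{Commutators cannot be proper powers in metric small-cancellation torsion-free groups}, arXiv:1210.7908.

\bibitem{GT} M. Gromov and W. Thurston, \textit{Pinching constants for hyperbolic manifolds}, Invent. Math. \textbf{89} (1987), 1--12.

\bibitem{IMT1} T. Ito, K. Motegi and M. Teragaito, \textit{Generalized torsion and decomposition of $3$-manifolds}, Proc. Amer. Math. Soc. \textbf{147} (2019), 4999--5008.

\bibitem{IMT2} T. Ito, K. Motegi and M. Teragaito, \textit{Generalized torsion and Dehn filling}, Topology Appl. \textbf{301} (2021), 107515.

\bibitem{Kl} A. A. Klyachko, \textit{A funny property of sphere and equations over groups}, Comm. Algebra \textbf{21} (1993), 2555--2575.

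\bibitem{MT} K. Motegi and M. Teragaito, \textit{Generalized torsion elements and bi-orderability of $3$-manifold groups}, Canad. Math. Bull. \textbf{60} (2017), 830--844.

\bibitem{Se} N. Sekino, \textit{Generalized torsions in once punctured torus bundles}, arXiv:2110.13411.

\bibitem{Th1} W. P. Thurston, \textit{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. \textbf{6} (1982), 357--381.

\bibitem{Th2} W. P. Thurston, \textit{Three-dimensional geometry and topology, Vol. 1}, Princeton Univ. Press, 1997.

\end{thebibliography}

\end{document}
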